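\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Hn}{\mathbb{H}^n}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Extremals for the Stein--Weiss inequalities]{A short proof of the existence of extremals for the Stein--Weiss inequalities on the Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Lu and Tao stated that the Stein--Weiss inequalities on the Heisenberg group, with full or with horizontal weights, have extremal functions whenever $p<q$. We give a short existence proof which uses only the inequalities themselves and basic integration theory. We also show that the statement needs a correction when the exponents $\alpha,\beta$ of the weights add up to zero. For full weights the answer is complete: extremals exist unless $\alpha+\beta=0$ and $\alpha$ lies strictly between $0$ and $Q/q-Q/p'$, and in that case there are none. The arguments apply in Euclidean space as well.
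\end{abstract}

\maketitle

{\small\noindent\textbf{Keywords:} Stein--Weiss inequalities; Heisenberg group; existence and nonexistence of extremal functions.}

\section{Introduction}

The inequality of Stein and Weiss \cite{SW} reads
\begin{equation}\label{SW}
\int_{\R^N}\int_{\R^N}\frac{f(x)g(y)}{|x|^{\alpha}|x-y|^{\lambda}|y|^{\beta}}\,dx\,dy\le C\|f\|_{q'}\|g\|_p .
\end{equation}
It holds for $1<p\le q<\infty$, $0<\lambda<N$, $\alpha+\beta\ge0$, $\alpha<N/q$, $\beta<N/p'$ and $\lambda+\alpha+\beta=N/q+N/p'$. Lieb \cite{Lieb} proved by rearrangement that the best constant is attained if $p<q$ and $\alpha,\beta\ge0$. De N\'apoli, Drelichman and Salort \cite{DDS} reached some negative values of $\alpha$, for $p=2$ and $\alpha+\beta>0$, through a refinement of \eqref{SW} in Besov spaces.

Our setting is the Heisenberg group $\Hn=\mathbb C^n\times\R$, with Lebesgue measure and the product
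\[
(z,t)(z',t')=(z+z',\,t+t'+2\operatorname{Im}z\cdot\overline{z'}).
\]
For $u=(z,t)$ put $\delta_Ru=(Rz,R^2t)$ and $|u|=(|z|^4+t^2)^{1/4}$, and let $Q=2n+2$. Then $d(u,v)=|u^{-1}v|$ is a left invariant metric \cite{Cy}. We treat two weights together:
\[
\begin{array}{llll}
\text{full weight:}&\rho(u)=|u|,& m=Q,& Z=\{0\};\\
\text{horizontal weight:}&\rho(u)=|z|,& m=2n,& Z=\{0\}\times\R .
\end{array}
\]
In both cases $\rho$ is the distance to the subgroup $Z$, so $|\rho(u)-\rho(v)|\le d(u,v)$. Define
\[
Tg(u)=\int_{\Hn}K(u,v)g(v)\,dv,\qquad K(u,v)=\rho(u)^{-\alpha}d(u,v)^{-\lambda}\rho(v)^{-\beta},
\]
and write $I_\lambda$ for this operator when $\alpha=\beta=0$. The following result is due to Folland and Stein \cite{FS} for $I_\lambda$, and to Han, Lu and Zhu \cite{HLZ} in general.

\medskip
\noindent\textbf{Theorem A.} \emph{Let $1<p<q<\infty$, $0<\lambda<Q$ and}
\[
\alpha+\beta\ge0,\qquad \alpha<\frac mq,\qquad \beta<\frac m{p'},\qquad \lambda+\alpha+\beta=\frac Qq+\frac Q{p'} .
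\]
\emph{Then $T$ is bounded from $L^p(\Hn)$ to $L^q(\Hn)$.}
\medskip

Let $C$ be the norm of $T$. Let $C_0$ be the norm of $I_\Lambda:L^p\to L^q$, where $\Lambda=Q/q+Q/p'<Q$. An \emph{extremal} is a function $g\ge0$ with $\|g\|_p=1$ and $\|Tg\|_q=C$. A \emph{maximizing sequence} consists of functions $g_j\ge0$ with $\|g_j\|_p=1$ and $\|Tg_j\|_q\to C$. Since $|Tg|\le T|g|$, nothing is lost by the sign condition.

Without weights, Frank and Lieb \cite{FL} found all extremals for $p=q'$, and Han \cite{Han} proved existence for all $p<q$ by the concentration compactness method of Lions \cite{Lions}. Hu and Niu \cite{HN} applied that method to full weights on Carnot groups, under additional restrictions on the exponents. Chen, Lu and Tao \cite[Theorems 1.1 and 1.4]{CLT}, again by concentration compactness, stated the following. (Their maximizer is $\rho^{-\beta}g$ in our notation.)

\medskip
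\noindent\textbf{Statement B.} \emph{For either weight, an extremal exists for all exponents allowed in Theorem A.}
\medskip

We give a short proof of existence and determine how much of Statement B is true.

\begin{theorem}\label{thm1}
Take either weight, and exponents as in Theorem A. An extremal exists in each of the following cases:
\[
\textup{(a)}\ \alpha+\beta>0;\qquad \textup{(b)}\ \alpha=\beta=0;\qquad \textup{(c)}\ \alpha+\beta=0\ \text{ and }\ C>C_0 .
\]
\end{theorem}

\begin{theorem}\label{thm2}
Take the full weight, and exponents as in Theorem A with $\alpha+\beta=0$. An extremal exists if and only if $\alpha$ does not lie strictly between $0$ and
\[
\alpha_*=\frac Qq-\frac Q{p'} .
\]
\end{theorem}

\begin{remark}
Together, these theorems prove \cite[Theorem 1.1]{CLT} for every choice of exponents for which it is true, and disprove it for the rest. For example, there is no extremal if $n=1$, $p=4/3$, $q=2$, $\lambda=3$ and $\alpha=-\beta=1/2$. The proof in \cite{CLT} excludes concentration away from the origin by applying Theorem A with $(0,\beta)$ in place of $(\alpha,\beta)$. This is not permitted when $\beta<0$.
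\end{remark}

Statement B needs a correction for the horizontal weight too.

\begin{theorem}\label{thm3}
Take the horizontal weight, and exponents as in Theorem A with $\alpha+\beta=0$. There is an interval $J$, depending on $n,p,q$ and having $0$ as an endpoint, such that an extremal exists if $\alpha=0$ or $\alpha\notin J$, and none exists if $\alpha$ is interior to $J$. If $p=q'$, then $J=\{0\}$. If $\gamma=m/q-Q/p'$ is positive, then $[0,\gamma]\subset J$.
\end{theorem}

For the horizontal weight we do not locate the second endpoint of $J$ in general, nor decide existence at that one value of $\alpha$. The Euclidean statements \cite[Theorems 1.3 and 1.5]{CLT} are covered by the next result.

\begin{theorem}\label{thm4}
Write $x=(x',x'')\in\R^N=\R^m\times\R^k$, where $m\ge1$ and $k\ge0$. Replace $\Hn$, $Q$, $d$, $\rho$ by $\R^N$, $N$, $|x-y|$, $|x'|$. Then Theorem \ref{thm1} holds. So does Theorem \ref{thm2} if $k=0$, and Theorem \ref{thm3} if $k\ge1$.
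\end{theorem}

The proof of Theorem \ref{thm1} consists of two lemmas. Lemma \ref{lem1} says that, for \emph{any} nonnegative kernel, a nonzero weak limit of a maximizing sequence is an extremal. Lemma \ref{lem2} produces such a limit by comparison with Theorem A at a neighbouring exponent. We need neither of Lions' concentration compactness lemmas, and no Brezis--Lieb lemma, rearrangement, maximal function or Besov space. Han's theorem is reproved along the way.

The two-step plan goes back to Lieb \cite{Lieb}; see the survey \cite{Sa}. Lemma \ref{lem1} replaces \cite[Lemma 2.7]{Lieb}, which assumes that $g_j$ and $Tg_j$ converge almost everywhere. Here positivity supplies both convergences. The Euler--Lagrange map which we use for this purpose was applied to maximizing sequences of convolution operators by Kalachev and Sadov \cite{KS}, and statements of this type are studied abstractly in \cite{LM} as the positive weak maximizing property. Lemma \ref{lem2} is related to \cite[Lemma 2.4]{Lieb} and uses Hedberg's splitting of a potential \cite{He}. The idea of bounding one part by a neighbouring Stein--Weiss inequality appears in \cite{DDS}. Condition (c) is a threshold of the kind familiar from \cite{BN,Lions}. Nonattainment at the critical exponent has a precedent in the work of Catrina and Wang \cite{CW} on the Caffarelli--Kohn--Nirenberg inequalities; see \cite{CM} for the second order problem.

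\section{The Proof of Theorem \ref{thm1}}

We pass to subsequences without changing notation. Recall that a bounded sequence in $L^r$, $1<r<\infty$, which converges a.e.\ also converges weakly to the same limit.

\begin{lemma}\label{lem1}
Let $1<p<q<\infty$, and let $T:L^p\to L^q$ be a nonzero bounded integral operator with an arbitrary measurable kernel $K\ge0$. If a maximizing sequence $g_j$ converges weakly to $g\ne0$, then $g$ is an extremal.
\end{lemma}

\begin{proof}
We may assume that $T$ has norm $1$.

\emph{Step 1. Along a subsequence, $Tg_j\to Tg$ a.e.} For fixed $u$, the function $K(u,\cdot)$ is an increasing limit of nonnegative functions in $L^{p'}$. Testing $g_j\ge0$ against these gives $\liminf_j Tg_j(u)\ge Tg(u)$. So $(Tg-Tg_j)_+$ tends to $0$ a.e., and it is dominated by $Tg$. Since also $Tg_j\rightharpoonup Tg$ in $L^q$, on every ball $B$ we have
\[
\int_B|Tg_j-Tg|=\int_B(Tg_j-Tg)+2\int_B(Tg-Tg_j)_+\longrightarrow0 .
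\]
This proves the claim. We used only that the kernel and the weakly convergent sequence are nonnegative, so the same argument applies to $T^*:L^{q'}\to L^{p'}$.

\emph{Step 2. The limit solves the Euler--Lagrange equation.} The functions $f_j=(Tg_j)^{q-1}$ lie in the unit ball of $L^{q'}$. They converge a.e., hence weakly, to $f=(Tg)^{q-1}$. By Step 1 for $T^*$, we may assume that $h_j=T^*f_j\to T^*f$ a.e. Since $\|h_j\|_{p'}\le1$,
\[
\int\Big(\frac{g_j^p}{p}+\frac{h_j^{p'}}{p'}-g_jh_j\Big)\le 1-\|Tg_j\|_q^q\longrightarrow0 .
\]
The integrand is nonnegative by Young's inequality, so it tends to $0$ a.e.\ along a subsequence. At almost every point, $g_j$ is therefore bounded, and each of its limit values gives equality in Young's inequality. Thus $g_j^{p-1}\to T^*f$ a.e., and so $g^{p-1}=T^*f$.

Multiplying this equation by $g$ and integrating, we get
\[
\|g\|_p^p=\|Tg\|_q^q\le\|g\|_p^q .
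\]
As $0<\|g\|_p\le1$ and $p<q$, it follows that $\|g\|_p=\|Tg\|_q=1$.
\end{proof}

We shall detect a nonzero weak limit with the single test function
\[
\Phi(v)=\rho(v)^{-\beta}(1+|v|)^{-\lambda}\in L^{p'}(\Hn).
\]
To check its integrability, note that $\rho^{-\beta p'}$ is locally integrable because $\beta p'<m$. By homogeneity, its integral over $\{|v|<R\}$ is a constant times $R^{Q-\beta p'}$. The sum over dyadic shells then converges, since $\lambda+\beta-Q/p'=Q/q-\alpha>0$.

\begin{lemma}\label{lem2}
In each of the cases \textup{(a)}, \textup{(b)}, \textup{(c)} there is a maximizing sequence with $\inf_j\int\Phi g_j>0$.
\end{lemma}

\begin{proof}
Start with any maximizing sequence. Below $j$ is large, and $c$ denotes positive constants independent of $j$. For $r\ge0$ put
\[
T_rg(u)=\int_{d(u,v)>r}K(u,v)g(v)\,dv .
\]
Let $R>0$ and $a\in Z$; in case (b), allow any $a\in\Hn$. The function $\tilde g(v)=R^{Q/p}g(a\,\delta_Rv)$ satisfies
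\begin{equation}\label{sym}
\|\tilde g\|_p=\|g\|_p,\qquad T_r\tilde g(u)=R^{Q/q}\,T_{Rr}g(a\,\delta_Ru).
\end{equation}
Taking $r=0$, we see that these substitutions preserve maximizing sequences.

Fix $s\in(p,q)$ so close to $q$ that $\tau=Q/s-Q/q>0$ satisfies $\alpha+\tau<m/s$. For all $F\ge0$ and $r>0$ we have the identity
\begin{equation}\label{id}
F^q=(r^{Q/q}F)^{q-s}\,(r^{-\tau}F)^s .
\end{equation}

\emph{Case 1: \textup{(a)} or \textup{(c)} holds.} Let $0<\varepsilon<1$. If $d(u,v)\le\varepsilon\rho(u)$, then $|\rho(v)/\rho(u)-1|\le\varepsilon$, and hence
\[
K(u,v)\le\theta\,d(u,v)^{-\Lambda},\qquad\text{where }\ \theta=(1-\varepsilon)^{-|\beta|}\varepsilon^{\alpha+\beta}.
\]
As $\varepsilon\to0$, $\theta$ tends to $0$ in case (a) and to $1$ in case (c). So we can fix $\varepsilon$ with $\theta C_0<C$. Put $F_j(u)=T_{\varepsilon\rho(u)}g_j(u)$. Then $F_j\le Tg_j\le F_j+\theta I_\Lambda g_j$. Together with \eqref{id} for $r=\rho(u)$, this gives
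\[
c\le\|F_j\|_q^q\le\Big(\sup_{u\notin Z}\rho(u)^{Q/q}F_j(u)\Big)^{q-s}\,\|\rho^{-\tau}Tg_j\|_s^s .
\]
The last factor is bounded, by Theorem A with $(s,\alpha+\tau)$ in place of $(q,\alpha)$. Hence $\rho(u_j)^{Q/q}F_j(u_j)\ge c$ at some point $u_j\notin Z$.

Apply \eqref{sym} with $R=\rho(u_j)$ and with $a$ the point of $Z$ nearest to $u_j$. We may then assume that $|u_j|=\rho(u_j)=1$ and $T_\varepsilon g_j(u_j)\ge c$. If $d(u_j,v)>\varepsilon$, then $1+|v|\le 2+d(u_j,v)\le(1+2/\varepsilon)\,d(u_j,v)$. Therefore
\[
c\le T_\varepsilon g_j(u_j)\le(1+2/\varepsilon)^\lambda\int\Phi g_j .
\]

\emph{Case 2: \textup{(b)} holds.} Let $M_j=\sup_{u,r}r^{Q/q}T_rg_j(u)$. At a point $u$ where $Tg_j(u)$ is finite, $T_rg_j(u)$ decreases continuously from $Tg_j(u)$ to $0$ as $r$ grows. Choose $r>0$ for which it equals $F=\frac12Tg_j(u)$. The other half of the integral satisfies
\[
F=\int_{d(u,v)\le r}d(u,v)^{-\lambda}g_j(v)\,dv\le r^\tau I_{\lambda+\tau}g_j(u).
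\]
So \eqref{id} gives $(\frac12Tg_j)^q\le M_j^{q-s}(I_{\lambda+\tau}g_j)^s$ a.e. Since $\lambda+\tau=Q/s+Q/p'<Q$, Theorem A bounds $\|I_{\lambda+\tau}g_j\|_s$, and integration yields $M_j\ge c$. By \eqref{sym} we may assume that $T_1g_j(0)\ge c$. Then
\[
c\le\int_{|v|>1}|v|^{-\lambda}g_j(v)\,dv\le2^\lambda\int\Phi g_j .\qedhere
\]
\end{proof}

\begin{proof}[The Proof of Theorem \ref{thm1}]
A subsequence of the sequence in Lemma \ref{lem2} converges weakly in $L^p$ to some $g$. Since $\Phi\in L^{p'}$, we have $\int\Phi g>0$. By Lemma \ref{lem1}, $g$ is an extremal.
\end{proof}

\section{The Proof of Theorem \ref{thm2}}

In this section and the next, $\beta=-\alpha$, so that $\lambda=\Lambda$ and $-m/p'<\alpha<m/q$. We write $T$ as
\[
S_\alpha g(u)=\int_{\Hn}\Big(\frac{\rho(v)}{\rho(u)}\Big)^{\alpha}\frac{g(v)}{d(u,v)^{\lambda}}\,dv
\]
and denote its norm by $C_\alpha$, which agrees with the notation $C_0$. Let $J$ be the set of admissible $\alpha$ with $C_\alpha=C_0$.

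\begin{lemma}\label{lem3}
For either weight, $C_\alpha\ge C_0$, and $J$ is an interval having $0$ as an endpoint (possibly $J=\{0\}$). An extremal exists if $\alpha\notin J$, and none exists if $\alpha$ is interior to $J$.
\end{lemma}

\begin{proof}
Let $g\ge0$ and $\|g\|_p=1$. For the translate $g_w(v)=g(w^{-1}v)$ we have
\[
S_\alpha g_w(wu)=\int_{\Hn}\Big(\frac{\rho(wv)}{\rho(wu)}\Big)^{\alpha}\frac{g(v)}{d(u,v)^{\lambda}}\,dv .
\]
Since $|\rho(wv)-\rho(w)|\le|v|$, the ratio tends to $1$ as $\rho(w)\to\infty$. Fatou's lemma, applied in $v$ and then in $u$, gives $C_\alpha\ge\|S_0g\|_q$. Hence $C_\alpha\ge C_0$, and Theorem \ref{thm1}(c) provides an extremal if $\alpha\notin J$.

Next let $\alpha=(1-\theta)\alpha_1+\theta\alpha_2$, with $0<\theta<1$ and distinct $\alpha_1,\alpha_2\in J$. We have $x^\alpha<(1-\theta)x^{\alpha_1}+\theta x^{\alpha_2}$ for positive $x\ne1$, and the level sets of $\rho$ are null. Thus $S_\alpha g<(1-\theta)S_{\alpha_1}g+\theta S_{\alpha_2}g$ a.e., and
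\[
\|S_\alpha g\|_q<C_0\le C_\alpha
\]
for every $g$ as above. So $\alpha\in J$, and there is no extremal for this $\alpha$. Finally, $0\in J$ has an extremal by Theorem \ref{thm1}(b), so it is an endpoint of $J$.
\end{proof}

\begin{proof}[The Proof of Theorem \ref{thm2}]
We use the inversion of $\Hn$ (see \cite{Ko}). For $u=(z,t)$ and $v=(z',t')$, put $A(u)=|z|^2-it$. Then
\[
|A(u)|=|u|^2,\qquad d(u,v)^2=\big|A(u)+\overline{A(v)}-2z\cdot\overline{z'}\big| .
\]
The map $\sigma u=(z/A(u),\,-t/|u|^4)$ satisfies $A(\sigma u)=1/A(u)$. It is therefore an involution of $\Hn\setminus\{0\}$, and
\[
|\sigma u|=\frac1{|u|},\qquad d(\sigma u,\sigma v)=\frac{d(u,v)}{|u|\,|v|} .
\]
So $\sigma$ scales small balls about $u$ asymptotically by the factor $|u|^{-2}$, and its Jacobian has modulus $|u|^{-2Q}$.

It follows that $g^\sigma(v)=|v|^{-2Q/p}g(\sigma v)$ defines an isometric involution of $L^p$. We have $\lambda-2Q/p'=\alpha_*$ and $\lambda+\alpha_*=2Q/q$, so the change of variables $v\mapsto\sigma v$ gives
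\[
S_\alpha g^\sigma(\sigma u)=|u|^{\alpha+\lambda}\int_{\Hn}\frac{|v|^{\alpha_*-\alpha}g(v)}{d(u,v)^{\lambda}}\,dv=|u|^{2Q/q}\,S_{\alpha_*-\alpha}g(u).
\]
Hence $\|S_\alpha g^\sigma\|_q=\|S_{\alpha_*-\alpha}g\|_q$. The reflection $\alpha\mapsto\alpha_*-\alpha$ maps the range $(-Q/p',Q/q)$ onto itself, and we have shown that it preserves both $C_\alpha$ and the existence of an extremal. Since $0$ belongs to $J$ and is an endpoint of it,
\begin{equation}\label{J}
J\ \text{ is the closed segment joining }0\text{ and }\alpha_* .
\end{equation}
An extremal exists at $0$ by Theorem \ref{thm1}(b), and therefore also at $\alpha_*$. Lemma \ref{lem3} decides all other values of $\alpha$.
\end{proof}

\section{The Proof of Theorem \ref{thm3}}

The first assertion is Lemma \ref{lem3} together with Theorem \ref{thm1}(b). If $p=q'$, the adjoint of $S_\alpha$ is $S_{-\alpha}$. Then $J=-J$, which forces $J=\{0\}$.

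Now let $0<\alpha\le\gamma$ and put $b=\alpha+2/q$, so that $0<b\le\alpha_*$. We average the inequality with full weights along the centre. For $y\in\R$ let $w_y(u)=d((0,y),u)^{-b}$. By \eqref{J} and left invariance,
\[
\|w_yI_\lambda h\|_q\le C_0\|w_yh\|_p\qquad\text{for all }h\ge0 .
\]
Since $bq>2$, there is a constant $0<\kappa<\infty$ such that
\[
\int_\R w_y(u)^q\,dy=\int_\R(|z|^4+y^2)^{-bq/4}\,dy=\kappa\,\rho(u)^{-\alpha q}.
\]
Fubini's theorem and Minkowski's integral inequality, which applies because $q>p$, now give
\[
\kappa\|\rho^{-\alpha}I_\lambda h\|_q^q=\int_\R\|w_yI_\lambda h\|_q^q\,dy\le C_0^q\int_\R\|w_yh\|_p^q\,dy\le\kappa\,C_0^q\|\rho^{-\alpha}h\|_p^q .
\]
Thus $C_\alpha\le C_0$, and $\alpha\in J$ by Lemma \ref{lem3}. \qed

\section{The Proof of Theorem \ref{thm4}}

We first need the analogue of Theorem A. For $k=0$ it is \eqref{SW}. For $k\ge1$ we use a standard reduction. Put $1/r=1/q+1/p'$ and $\mu=\lambda-k/r=m/r-\alpha-\beta$, so that $0<\mu<m$. The $L^r(dx'')$ norm of $|x|^{-\lambda}$ is a constant times $|x'|^{-\mu}$. Young's convolution inequality in $x''$ therefore gives
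\[
\|Tg(x',\cdot)\|_q\le c\int_{\R^m}\frac{\|g(y',\cdot)\|_p}{|x'|^{\alpha}|x'-y'|^{\mu}|y'|^{\beta}}\,dy',
\]
and \eqref{SW} on $\R^m$ shows that $T$ is bounded.

Section 2 and Lemma \ref{lem3} now apply word for word, with $Z=\{0\}\times\R^k$ and the usual dilations. In the proof of Theorem \ref{thm2} take $\sigma x=x/|x|^2$. In Section 4 take $b=\alpha+k/q$ and integrate over $y\in\R^k$, using
\[
\int_{\R^k}(|x'|^2+|y|^2)^{-bq/2}\,dy=\kappa|x'|^{-\alpha q}.
\]
No other change is needed. \qed

\end{document}
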